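\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfC}{{\mathbb C}}
\newcommand{\bari}{{\overline i}}
\newcommand{\barj}{{\overline j}}
\newcommand{\bark}{{\overline k}}
\newcommand{\barl}{{\overline \ell}}
\newcommand{\barq}{{\overline q}}
\newcommand{\barz}{{\overline z}}
\newcommand{\barpsi}{{\overline \psi}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\h}{\mathfrak h}

\begin{document}
\title[Calabi decomposition for perturbed extremal metrics]
{A direct proof of the Calabi decomposition for perturbed extremal K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

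\begin{abstract}
We give a short proof of Futaki's structure theorem for the Lie algebra of holomorphic
vector fields on a compact manifold with a perturbed extremal K\"ahler metric. The theorem is
deduced from one integral identity, obtained by contracting the definition of the
perturbed scalar curvature with a symplectic vector field.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega,J)$ be a compact connected K\"ahler manifold of complex dimension $m$. Motivated
by work of Bando \cite{bando}, Futaki \cite{futaki06} added the higher Chern forms to the scalar
curvature, with a small real parameter $t$, and obtained the perturbed scalar curvature $S = S(J,t)$.
The metric is called perturbed extremal when
$$ \grad' S = g^{i\barj}\frac{\p S}{\p \barz^j}\frac{\p}{\p z^i} $$
is holomorphic. For $t=0$ these are Calabi's extremal metrics. The definitions are recalled in section 2.

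Calabi \cite{calabi85} described the Lie algebra of holomorphic vector fields in the presence of
an extremal metric, and Futaki \cite{futaki08} extended the description to the perturbed case.
Futaki's proof starts from the theorem of \cite{futaki06} that $S(J,t)$ is a moment map on the space of compatible
complex structures. Following L.-J. Wang \cite{lwang}, it computes the Hessian of
$\int_M S(J,t)^2\omega^m$ and concludes that two fourth order operators $L$ and $\overline L$ commute.
A further computation deals with the vector fields that are not gradients.
It is known that the Hessian can be avoided in arguments of this type: Diez and Ratiu \cite{diezratiu} prove
the commutativity directly in a general setting. Their starting point, however, is again a moment map,
so that in the perturbed case the variation of $S(J,t)$ would still have to be computed.

The aim of this paper is to give a proof in which $\omega$ and $J$ are never varied. It uses no moment map and
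no fourth order operators, and it treats gradient and non-gradient fields together.
We write $\h(M)$ for the Lie algebra of all holomorphic vector fields, $\mathfrak k$ for the real Lie algebra of
Killing vector fields, and $\h_0(M)$ for the complex span in $\h(M)$ of the $(1,0)$-parts of Killing fields.
The last algebra is the one denoted by $\mathfrak k\otimes\bfC$ in \cite{futaki08}.

\begin{theorem}[Futaki \cite{futaki08}]\label{main}
Suppose that $(M,\omega,J)$ is perturbed extremal, and put $Z = \grad' S(J,t)$. Then the following hold.
\begin{enumerate}
\item[(a)] $\h_0(M)$ is a maximal reductive subalgebra of $\h(M)$.
\item[(b)] $Z$ is a central element of $\h_0(M)$.
\item[(c)] $\ad Z$ is diagonalizable on $\h(M)$, its kernel is $\h_0(M)$, and its other eigenvalues are positive.
The eigenspaces $\h_\lambda(M)$ give a semi-direct decomposition
$$ \h(M) = \h_0(M) \oplus \sum_{\lambda > 0}\h_\lambda(M) $$
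whose second summand is a nilpotent ideal.
\end{enumerate}
\end{theorem}

The idea is the following. Every $X \in \h(M)$ is the $(1,0)$-part of a complex vector field $W$ that
preserves $\omega$. Cartan's formula for $W$, applied to the definition of $S$, shows that $WS$ controls
the failure of $W$ to be Killing (Theorem \ref{identity}). On the other hand, $WS$ is a potential for $[X,Z]$.

Several ingredients come from earlier work. When $X$ is a gradient, Theorem \ref{identity} is, up to a
constant factor, a case of Lemma 2.6 of \cite{futaki08}, which is derived there from the moment map.
Our contribution is its direct proof, valid for all $X$. Lemma \ref{cofactor} is the
form we need of a symmetry used in \cite{bando} and \cite{futaki06}. Lemma \ref{contraction} combines
Bott's identity \cite{bott} with a Ricci identity; compare the Lie derivative of the
connection in \cite[section 2]{futakiono}, and the use of equivariant Chern--Weil forms in \cite{dervanhallam}.
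Complexified symplectic vector fields are used for $t=0$ in \cite{diezratiu}. Section 3 follows the
pattern of the classical argument \cite{calabi85}, \cite{gauduchon} and of its finite dimensional
model \cite{xwang}, \cite{bmp}. None of the results of these papers is assumed. Besides the Ricci and Bianchi identities, we use the
$\p\bp$-lemma and three standard facts on a compact K\"ahler manifold: $\h(M)$ is finite dimensional,
the isometry group is compact, and Killing fields preserve $J$.

Repeated indices are summed, and indices are raised and lowered with $g$. Subscripts on a function denote covariant derivatives.

\section{Perturbed scalar curvature and holomorphic vector fields}

Write $\omega = \sqrt{-1}\,g_{i\barj}\,dz^i\wedge d\barz^j$. Let $\Theta$ be the curvature form of $T'M$, with
components $\Theta_{i\barj} = g_{p\barj}\Theta^p{}_i = R_{i\barj k\barl}\,dz^k\wedge d\barz^\ell$, and let $c_k$ be its Chern forms.
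The perturbed scalar curvature is given by
$$ S\,\omega^m = c_1\wedge\omega^{m-1} + t\,c_2\wedge\omega^{m-2} + \cdots + t^{m-1}c_m. $$
Equivalently, for $t \ne 0$,
\begin{equation}\label{det}
\det F = (1+tS)\,\omega^m, \qquad\text{where}\quad F = \omega\otimes I + \frac{\sqrt{-1}}{2\pi}\,t\,\Theta.
\end{equation}
The entries of $F$ are $2$-forms and so commute with each other. We regard $\det F = \det(F_{i\barj})/\det(g_{i\barj})$
as a polynomial in these entries and introduce the cofactors
$$ C^{i\barj} = \frac{\p \det F}{\p F_{i\barj}}. $$
They are the components of a tensor-valued $(m-1,m-1)$-form. On sections of $\mathrm{Sym}^2\,T''^{*}M$, the
Hermitian form of \cite{futaki06}, \cite{futaki08} then reads
\begin{equation}\label{inner}
(\nu,\mu)_t = \frac{\sqrt{-1}}{2\pi}\int_M \overline{\nu_{\bari\bark}}\ \mu_{\barj\barl}\ dz^k\wedge d\barz^\ell\wedge C^{i\barj}.
\end{equation}
For $t=0$ we have $C^{i\barj} = g^{i\barj}\omega^{m-1}$, and the integrand of $(\mu,\mu)_0$ is a positive constant times $|\mu|^2\omega^m$.
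Hence \eqref{inner} is positive definite as soon as $|t|\max_M|R|$ is less than a constant depending only on $m$.
This positivity is what the standing assumption that $t$ is small provides in \cite{futaki06} and \cite{futaki08}.
We need only the following consequence of it: for complex valued functions $u$,
\begin{equation}\label{small}
(\nabla''\nabla''u,\nabla''\nabla''u)_t > 0 \quad\text{unless}\quad \nabla''\nabla''u = 0.
\end{equation}

\begin{definition}
We say that the metric is perturbed extremal if $t$ is small, in the sense that \eqref{small} holds, and $\grad' S$ is holomorphic.
\end{definition}

In the rest of this section the K\"ahler metric and the real number $t$ are arbitrary. We denote by $d^\nabla$ the
exterior covariant derivative on tensor-valued forms.

\begin{lemma}\label{cofactor}
We have $d^\nabla C^{i\barj} = 0$ and $\nabla_\barj C^{i\barj} = 0$.
\end{lemma}

\begin{proof}
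By the second Bianchi identity, $d^\nabla F = 0$ and $\nabla_\barj F_{p\barq} = \nabla_\barq F_{p\barj}$.
Since $C$ is a polynomial in $F$ with parallel coefficients, the first equation gives $d^\nabla C = 0$. Moreover
$$ \nabla_\barj C^{i\barj} = \frac{\p^2\det F}{\p F_{i\barj}\,\p F_{p\barq}}\wedge\nabla_\barj F_{p\barq}. $$
The first factor is skew in $j$ and $q$, because a determinant is alternating in its columns.
The second is symmetric in $j$ and $q$, so the sum vanishes.
\end{proof}

Now let $X \in \h(M)$. The $(1,1)$-form $\mathcal L_X\omega = d\,\iota_X\omega$ is exact. By the $\p\bp$-lemma it equals
$\sqrt{-1}\,\p\bp\psi$ for a unique complex valued function $\psi$ of mean zero. In other words,
\begin{equation}\label{psi}
\psi_{i\barj} = \nabla_iX_\barj, \qquad \int_M\psi\,\omega^m = 0.
\end{equation}
We associate with $X$ the complex vector field
$$ W = X - \overline{\grad'\barpsi} = X^k\frac{\p}{\p z^k} - \psi^{\barl}\frac{\p}{\p\barz^\ell}. $$
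The form $\iota_W\omega = \iota_X\omega + \sqrt{-1}\,\p\psi$ is closed, that is, $\mathcal L_W\omega = 0$.

\begin{lemma}\label{contraction}
Put $B_{i\barj} = (\nabla_\barj\psi_{ik})\,dz^k$. Then $\iota_W\Theta_{i\barj} = B_{i\barj} - d^\nabla\psi_{i\barj}$.
\end{lemma}

\begin{proof}
Since $X$ is holomorphic, \eqref{psi} and the Ricci identities give
\begin{align*}
\nabla_\barl\psi_{i\barj} &= \nabla_\barl\nabla_iX_\barj = -R_{i\barj k\barl}X^k,\\
\nabla_k\psi_{i\barj} &= \nabla_k\nabla_\barj\psi_i = \nabla_\barj\psi_{ik} - R_{i\barj k\barl}\psi^\barl.
\end{align*}
Substitute these in $\iota_W\Theta_{i\barj} = R_{i\barj k\barl}(X^kd\barz^\ell + \psi^\barl dz^k)$.
\end{proof}

\begin{theorem}\label{identity}
For every $X\in\h(M)$, with $\psi$ and $W$ as above,
$$ \int_M\barpsi\,(WS)\,\omega^m = -(\nabla''\nabla''\barpsi,\nabla''\nabla''\barpsi)_t. $$
\end{theorem}

\begin{proof}
Both sides are polynomials in $t$, so we may assume $t\ne0$. Contract \eqref{det} with $W$.
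Since $\iota_W\det F = \iota_WF_{i\barj}\wedge C^{i\barj}$, Lemma \ref{contraction} and $d^\nabla C = 0$ give
$$ (1+tS)\,\iota_W\omega^m = \iota_W\omega\wedge g_{i\barj}C^{i\barj}
+ \frac{\sqrt{-1}}{2\pi}\,t\left(B_{i\barj}\wedge C^{i\barj} - d(\psi_{i\barj}C^{i\barj})\right). $$
Now apply $d$. By Cartan's formula and $\mathcal L_W\omega = 0$, the left hand side becomes $t\,(WS)\,\omega^m$.
On the right, $\iota_W\omega$ and $g_{i\barj}C^{i\barj}$ are closed. Therefore
$$ (WS)\,\omega^m = \frac{\sqrt{-1}}{2\pi}\,d\big(B_{i\barj}\wedge C^{i\barj}\big). $$
Multiply by $\barpsi$ and integrate by parts twice, using $\nabla_\barj C^{i\barj} = 0$ the second time:
\begin{align*}
\int_M\barpsi\,(WS)\,\omega^m
&= \frac{\sqrt{-1}}{2\pi}\int_M(\nabla_\barj\psi_{ik})\,\barpsi_\barl\ dz^k\wedge d\barz^\ell\wedge C^{i\barj}\\
&= -\frac{\sqrt{-1}}{2\pi}\int_M\psi_{ik}\,\barpsi_{\barj\barl}\ dz^k\wedge d\barz^\ell\wedge C^{i\barj}.
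\end{align*}
By \eqref{inner} this is the assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume from now on that the metric is perturbed extremal. A Killing field $K$ preserves $g$ and $J$, and hence $S$ and $Z$.
Thus its $(1,0)$-part $K'$ satisfies $[K',Z] = [K,Z] = 0$, and so $Z$ commutes with $\h_0(M)$.
The real vector field $\xi = \sqrt{-1}\,(Z - \overline Z)$ preserves $J$ because $Z$ is holomorphic, and preserves
$\omega$ because $\iota_\xi\omega = -dS$. It is therefore Killing, and $Z = -\sqrt{-1}\,\xi' \in \h_0(M)$. This proves (b).

The flow of $\xi$ acts unitarily on $\h(M)$ with its $L^2$-inner product, and $\mathcal L_\xi = \sqrt{-1}\,\ad Z$ on $\h(M)$.
Hence $\ad Z$ is Hermitian, and so diagonalizable with real eigenvalues.

Suppose that $[Z,X] = \lambda X$ with $\lambda\le0$. We claim that $X\in\h_0(M)$. Let $\psi$ and $W$ be associated with $X$ as in section 2.
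Then $WS = X^kS_k - Z^k\psi_k$. Since $X$ and $Z$ are holomorphic, \eqref{psi} gives
\begin{equation}\label{bracket}
\nabla_\barj(WS) = X^k\nabla_kZ_\barj - Z^k\nabla_kX_\barj = -\lambda X_\barj.
\end{equation}
Applying $\nabla_i$ we get $\p\bp(WS+\lambda\psi) = 0$, so $WS+\lambda\psi$ is constant. As $\psi$ has mean zero,
Theorem \ref{identity} becomes
$$ \lambda\int_M|\psi|^2\,\omega^m = (\nabla''\nabla''\barpsi,\nabla''\nabla''\barpsi)_t. $$
The left hand side is nonpositive, so by \eqref{small} the field $\grad'\barpsi$ is holomorphic.
Then $W = X - \overline{\grad'\barpsi}$ preserves $J$ as well as $\omega$. Its real and imaginary parts are
thus Killing fields, and its $(1,0)$-part $X$ lies in $\h_0(M)$, as claimed.

Since $Z$ commutes with $\h_0(M)$, the claim shows that $\ad Z$ has no negative eigenvalue and that its kernel is $\h_0(M)$.
By the Jacobi identity $[\h_\lambda(M),\h_\kappa(M)]\subset\h_{\lambda+\kappa}(M)$. Hence
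$\mathfrak n = \sum_{\lambda>0}\h_\lambda(M)$ is a nilpotent ideal. This proves (c).

Finally, $\h_0(M)$ is a quotient of the complexification of the compact Lie algebra $\mathfrak k$, and is therefore reductive.
Let $\mathfrak r$ be a reductive subalgebra containing $\h_0(M)$. Then $\mathfrak r = \h_0(M)\oplus(\mathfrak r\cap\mathfrak n)$.
The nilpotent ideal $\mathfrak r\cap\mathfrak n$ of $\mathfrak r$ is central in $\mathfrak r$, so it commutes with $Z$.
But $\ad Z$ is injective on $\mathfrak n$. Thus $\mathfrak r = \h_0(M)$, which proves (a) and Theorem \ref{main}. \qed

\begin{remark}
The splitting of $\h(M)$ into gradient and parallel fields, which is a step in the proof in \cite{futaki08},
now follows as a consequence. If $X\in\h_\lambda(M)$ with $\lambda>0$, then \eqref{bracket} and the constancy of $WS + \lambda\psi$ give $X = \grad'\psi$.
If $X = K'$ with $K$ Killing, then $\mathcal L_K\omega = 0$ gives $\psi = -\barpsi$, and we have seen that $\grad'\barpsi$ is holomorphic.
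By linearity $\grad'\psi$ is holomorphic for every $X \in \h(M)$, and then $X-\grad'\psi$ is parallel by \eqref{psi}.
\end{remark}

\begin{remark}
The smallness assumption \eqref{small} cannot be omitted. Given $t>0$, let $(\Sigma,\omega_2)$ be a compact hyperbolic curve,
scaled so that its first Chern form is $-\omega_2/t$. Let $\omega_1$ be a K\"ahler form on $\mathbb P^1$ without nonzero Killing fields.
On $M = \mathbb P^1\times\Sigma$ with $\omega = \omega_1+\omega_2$, the matrix $F$ is diagonal and its second entry is $\omega_1$.
Hence $\det F = \omega^2/2$ and $S$ is constant. Nevertheless $\h_0(M) = 0$, while $\h(M) = \mathfrak{sl}(2,\bfC)$.
\end{remark}

\end{document}
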